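\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Braid combing in linear size on every compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-Meneses and Silvero combed pure braids on surfaces with boundary in polynomial time, by storing the factors as straight line programs. Their programs evaluate to unreduced words, and their method does not apply to closed surfaces. We remove both limitations.

Consider a pure braid of length $m$ on any compact connected surface, and let $N$ be of the order of the genus plus the numbers of boundary components and strands. We compute all the combed factors together in time $O(N+m\log N)$; the earlier bound was $O(Nm)$ for each factor. We then show that the \emph{freely reduced} factors have programs of size $N^{O(1)}m$, which can be found in polynomial time. In both results the dependence on $m$ is optimal.
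\end{abstract}

\section{Introduction}

The pure braid group $P_n(S)$ of a compact connected surface $S$ consists of the motions of $n$ labelled points in $S$, up to homotopy. Forgetting the strands one at a time writes a pure braid as a product of factors $\alpha_k$ which lie in free groups, preceded by one further factor if $S$ is closed. This is \emph{braid combing}. It is due to Artin~\cite{Artin} for the disc; for closed surfaces see~\cite{GM}. The reduced words of the $\alpha_k$ give a normal form, but they can be exponentially longer than the input.

Gonz\'alez-Meneses and Silvero~\cite[Theorem 5.2]{GMS} avoided this growth by means of \emph{straight line programs}. If $S$ has genus $g$ and $p>0$ boundary components, and the braid is a word of length $m$ in the standard generators, they compute for each $k$, in time $O((g+p+n)m)$, a program of size at most $19(2g+p+n)m$ whose evaluation represents $\alpha_k$. For closed surfaces they explain why the construction breaks down, and they obtain only an exponential procedure. Moreover, their programs do not evaluate to the normal form itself. To reach it they apply Lohrey's compressed free reduction~\cite{Lohrey}, which guarantees polynomial size but not linear size.

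In this paper we prove two results. Both hold for every compact connected surface, orientable or not, with or without boundary. We write $N$ for a parameter of the order of $g+p+n$.

The first (Theorem~\ref{T:fast}) is that one set of production rules, computed in time $O(N+m\log N)$, describes all the factors. This settles the closed case, for the very decomposition considered in~\cite{GMS}. It also lowers the cost per input letter from $O(N)$ for each factor to $O(\log N)$ in total.

The second and main result (Theorem~\ref{T:reduced}) is that the \emph{reduced} word of each $\alpha_k$ has a program of size $N^{O(1)}m$, computable in time polynomial in $N$ and $m$. So in any fixed surface braid group the normal form itself has compressed size $O(m)$. No better order is possible, even for unreduced words (Proposition~\ref{P:lower}). We do not know whether the factor $\log N$ in the first result is needed, nor whether the programs of the second can be found in linear time.

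Our concern is the normal form rather than the word problem. The latter can be treated through mapping class groups, where it is solvable in quadratic time~\cite{Mosher} and indeed in quasi-linear time~\cite{BS}; those algorithms do not produce the combed factors. The translation of products of automorphisms into programs comes from Schleimer~\cite{Schleimer}. For \emph{simple} curves, small programs for the reduced crossing sequence can be obtained from normal coordinates~\cite{SSS,EN}. A combed factor, however, is an arbitrary loop, and the difficulty is to control its cancellations. We do so by following a sequence of flips of triangulations, and showing that each flip requires a number of new words which is independent of $m$.

The paper is organized as follows. Section~\ref{S:braids} fixes the generators and the normal form, and Section~\ref{S:slp} recalls straight line programs. The first result is proved in Section~\ref{S:fast}. Section~\ref{S:paths} constructs programs of linear size for reduced paths on a surface, and Section~\ref{S:reduced} applies them to braids.

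\section{Braids on surfaces}\label{S:braids}

Let $S_0$ be $S$ if $S$ has boundary, and $S$ minus an open disc otherwise. We draw $S_0$ as a disc containing a horizontal row of \emph{cells}. From left to right these are cross-caps, handles, holes, and finally $n$ small discs centred at the base points $p_1,\ldots,p_n$. If $S$ is closed and is not the sphere, the projective plane or the Klein bottle, we choose a drawing with at least one handle. Put $\mathcal P_k=\{p_1,\ldots,p_k\}$.

Join a point $*$ at the top of the outer boundary to the top of each cell by disjoint \emph{tails}. The tail of the cell of $p_k$ is called $\eta_k$, and its endpoint $b_k$. Each handle carries two standard loops, whose four ends alternate, and every other cell carries one. With the tails they give a free basis $x_1,\ldots,x_N$ of $\pi_1(S_0\setminus\mathcal P_n,*)$, numbered from left to right. In a handle, the loop with the rightmost end comes second. This defines $N$, and we assume $N\ge2$.

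Let $x_{j_k}$ be the loop around $p_k$. For $i<j_k$, the generator $A_{i,j_k}$ moves $p_k$ along $\eta_k^{-1}x_i\eta_k$, passing above the intermediate cells. For orientable surfaces these are the generators of~\cite{GMS}. Here and below, a path ending at $b_k$ is extended to $p_k$ by a radius when necessary.

Set $r=0$ if $S$ has boundary, $r=3$ for the sphere, $r=2$ for the projective plane, and $r=1$ for the other closed surfaces. For $r\le k<n$ we have the Fadell--Neuwirth exact sequence~\cite{GJP}
\[
1\to P_{n-k}(S\setminus\mathcal P_k)\to P_n(S)\to P_k(S)\to1 .
\]
For $k>r$, let $F_k\le P_n(S)$ be generated by the $A_{i,j_k}$ with $i<j_k$, where $i=j_1$ is omitted if $S$ is closed. Forgetting the last $n-k$ strands maps these generators to a free basis of $\pi_1(S\setminus\mathcal P_{k-1},p_k)$. We identify $F_k$ with that group.

\begin{definition}
Fix a set-theoretic section $s$ of $P_n(S)\to P_r(S)$ with $s(1)=1$. The {\bf combed normal form} of $\alpha\in P_n(S)$ is its unique decomposition
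\[
\alpha=s(a)\,\alpha_{r+1}\cdots\alpha_n,\qquad a\in P_r(S),\quad\alpha_k\in F_k .
\]
\end{definition}

We now specify $s$ for closed surfaces. For the sphere and the projective plane, $P_r(S)$ is finite, and we fix a word in its generators for each element. For the Klein bottle we use the normal form $(x_1x_2)^ix_1^j$ of $\langle x_1,x_2\mid x_1^2x_2^2\rangle$, written in the letters $A_{1,j_1},A_{2,j_1}$.

In the remaining cases, $x=x_{j_1-1}$ is the second loop of a handle. There are disjoint parallel copies of $x$ through $p_1,\ldots,p_n$, the $k$th of which passes above $p_1,\ldots,p_{k-1}$ in one direction and below them in the other. Let $Q$ be an annulus foliated by circles which include these copies. Rotating $Q$ once in the direction of $x$ defines a braid $B$. Put
\[
s(x_i)=A_{i,j_1}\quad(i<j_1-1),\qquad s(x)=B .
\]
For orientable $S$, our $B$ is the braid $B_1\cdots B_n$ of~\cite{GMS}, the map $s$ is the group section of~\cite[Theorem 6.1]{GMS}, and the normal form is the one considered there.

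The retraction argument of Gon\c calves and Guaschi~\cite{GG} shows that $s$ is a homomorphism whether or not $S$ is orientable. Indeed, the other standard loops at $p_1$ can be drawn so that they meet $Q$ in a single cross-arc, which contains $p_1$ and misses $p_2,\ldots,p_n$. Choose an angle $Q\to\mathbb R/\mathbb Z$ equal to $0$ on this arc and to $1/2$ at $p_2,\ldots,p_n$. As $x$ has exponent sum zero in the surface relator, the angle extends to a map $\rho:S\to\mathbb R/\mathbb Z$ vanishing on the other loops. Then $z\mapsto(z,p_2+\rho(z),\ldots,p_n+\rho(z))$ takes values in the configuration space and induces $s$.

\section{Straight line programs}\label{S:slp}

A \emph{straight line program}, or simply \emph{program}, is a list of production rules $X\to W$, one for each non-terminal symbol $X$, where $W$ is a word in terminal letters and earlier non-terminals. Repeated substitution evaluates each symbol to a word in the terminals. The evaluation of the program is that of a chosen symbol, its root. Its \emph{size} is the total length of the right-hand sides. As in~\cite{GMS}, operations on indices and pointers have unit cost.

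A program of size $\sigma$ evaluates to a word of length at most $2^\sigma$. The inverse of this word, and each of its subwords, has a program of size $O(\sigma)$. We will use the following standard facts.

\begin{theorem}[see \cite{Lohrey,Survey,Schleimer}]\label{T:tools}
For words given by programs, one can in polynomial time compute lengths, extract subwords, test equality, find longest common prefixes, find the first occurrence of one word in another, and compute a program for the free reduction.
\end{theorem}

An integer $\theta\ge1$ is a \emph{period} of a word if any two of its letters at distance $\theta$ are equal. In particular, every $\theta$ at least the length is a period. By the theorem of Fine and Wilf, a word of length at least $\theta+\theta'$ with periods $\theta$ and $\theta'$ also has period $\gcd(\theta,\theta')$.

\section{Compressed braid combing on every surface}\label{S:fast}

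Rather than rewriting the braid by relations, we read $\alpha_k$ from the image of an arc ending at $p_k$. If $S$ has boundary, the arc starts at $*$. If $S$ is closed, it starts at a tangent direction at $p_1$, and we must make sure that this direction has not twisted.

The \emph{letters} are the generators, the braid $B$ when it is defined, a symbol $\tau$, and their inverses. We realize each letter $u$ by an isotopy of $S_0$ fixing the boundary, and we call its final homeomorphism $h_u$. A generator carries the cell of the moving point along its loop. The letter $B$ rotates $Q$, which we take to contain a disc around all the point cells. The letter $\tau$ rotates the cell of $p_1$ through a full turn, so it is trivial as a braid. Inverse letters are given inverse isotopies. We arrange that $h_u$ restricts on each point cell to the identity, or to the reflection fixing $p_k$ and $b_k$.

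Let $\Fr_k$ be the space of configurations of $k$ points of $S$ with a tangent direction at the first one. Using the direction from $p_1$ to $b_1$, each letter defines a loop in $\Fr_n$. We make two choices. When $B$ is defined, $A_{j_1-1,j_1}$ moves the direction in the same way as $B$. On the Klein bottle, the two generators which move $p_1$ keep the direction along a fixed nowhere vanishing vector field.

\begin{lemma}\label{L:frame}
Let $S$ be closed, and let $\alpha$ be given by a word $w$ of length $m$. In time $O(m)$ one can compute a word for $a$, and a word $w'$ in the letters which represents $s(a)^{-1}\alpha$ and has trivial image in $\pi_1(\Fr_r)$.
\end{lemma}

\begin{proof}
Suppose that $S$ has a handle. Let $v$ be the subsequence of letters of $w$ which move $p_1$, and obtain $\bar v$ from $v$ by replacing $A_{j_1-1,j_1}$ with $B$. Then $v$ represents $a$, and $\bar v$ and $w$ have the same image in $\pi_1(\Fr_1)$. Take $w'=\bar v^{-1}w$.

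In the other three cases, one pass through $w$ gives the chosen word $\bar v$ for $s(a)$, which has length $O(m)$. On the Klein bottle $w'=\bar v^{-1}w$ works, because the vector field is a section of $\Fr_1\to S$. For the sphere and the projective plane, the kernel of $\pi_1(\Fr_r)\to P_r(S)$ is generated by $\tau$ and has finite index. Reading $\bar v^{-1}w$ through a fixed Reidemeister--Schreier table expresses its image as $\tau^e$ with $|e|=O(m)$. Take $w'=\bar v^{-1}w\tau^{-e}$.
\end{proof}

If $S$ has boundary, put $w'=w$. Write $w'=u_1\cdots u_{m'}$ and
\[
H=h_{u_{m'}}\circ\cdots\circ h_{u_1},\qquad y_k=H(\eta_k)\eta_k^{-1}\in\pi_1(S_0\setminus\mathcal P_n,*).
\]
If $S$ has boundary, let $\varepsilon_k=\eta_k$ and $Y_k=y_k$. If $S$ is closed, consider the arc which goes from $b_1$ down the side of its cell, continues below the row, and passes around the left end of the row to $*$. It equals $\eta_1^{-1}\omega$ for a word $\omega$ of length $O(N)$. Let
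\[
\varepsilon_k=\eta_1^{-1}\omega\,\eta_k,\qquad Y_k=\omega^{-1}y_1^{-1}H(\omega)\,y_k .
\]
In both cases $H(\varepsilon_k)=\varepsilon_k\cdot\eta_k^{-1}Y_k\eta_k$.

Inclusion and change of base point along $\eta_k$ give a homomorphism $\varphi_k:\pi_1(S_0\setminus\mathcal P_n,*)\to F_k$. It sends $x_i$ to $1$ for $i\ge j_k$ and to $A_{i,j_k}$ for $i<j_k$, with one exception. If $S$ is closed, $\varphi_k(x_{j_1})$ is the word of length $O(N)$ obtained from the fact that the outer boundary of $S_0$ bounds a disc.

\begin{lemma}\label{L:read}
For $k>r$, the paths $H(\varepsilon_k)$ and $\varepsilon_k\alpha_k$ are homotopic in $S\setminus\mathcal P_{k-1}$ relative to their endpoints. Hence $\alpha_k=\varphi_k(Y_k)$.
\end{lemma}

\begin{proof}
Suppose that $S$ is closed. The fibre of $\Fr_n\to\Fr_r$ is the configuration space of $n-r$ points in $S\setminus\mathcal P_r$. By Lemma~\ref{L:frame}, the class of $w'$ comes from the fibre. The fundamental group of the fibre injects in $P_n(S)$, so this class is $\alpha_{r+1}\cdots\alpha_n$, performed with $p_1$ and its direction at rest.

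Thus, for any $S$, the map $H$ is isotopic to the composite of the point pushes along $\alpha_{r+1},\ldots,\alpha_n$, applied in this order. The isotopy fixes $\mathcal P_n$, and it fixes the boundary or the direction at $p_1$. So it does not change the class of $H(\varepsilon_k)$.

For $l<k$, the loops of the generators of $F_l$ can be drawn disjointly from $\varepsilon_k$; in the closed case this uses the omission of the loop around $p_1$. So these pushes fix $\varepsilon_k$. The push along $\alpha_k$ takes it to $\varepsilon_k\alpha_k$. The later pushes become isotopic to the identity when $p_{k+1},\ldots,p_n$ are forgotten.
\end{proof}

It remains to compute the action of $H$. A \emph{run} is a set of consecutive cells. Its \emph{boundary word} is the loop at $*$ surrounding it, which is the product of the boundary words of its cells.

\begin{lemma}\label{L:local}
For each letter $u$, the row divides into at most two active cells and at most three runs, with the following property. For each run there is a loop $c$ such that $h_u(\eta)=c\eta$ and $h_u(x_i)=cx_ic^{-1}$ for all its tails $\eta$ and loops $x_i$. These loops $c$, the images of the loops of the active cells, and the loops $h_u(\eta_k)\eta_k^{-1}$ for active point cells, are words of bounded length in the loops of the active cells and the boundary words of the runs. They are given by a fixed finite table.
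\end{lemma}

\begin{proof}
For $A_{i,j_k}$ the active cells are those of $x_i$ and $p_k$. For $B$ the active cell is the last handle, and for $\tau$ it is the cell of $p_1$. Each remaining run is enclosed by a circle inside which $h_u$ is the identity. Removing the insides of these circles leaves one of finitely many homeomorphisms of finitely many surfaces, independently of $S$ and $n$. The table records their effect on the standard loops and tails.
\end{proof}

\begin{theorem}\label{T:fast}
Let $S$ be a compact connected surface, and let $\alpha\in P_n(S)$ be a word of length $m$ in the generators. In time $O(N+m\log N)$ one can compute a word of length $O(m)$ for $a$, and a single set of production rules with symbols representing all the $Y_k$. For each $k>r$, adding the rules $x_i^{\pm1}\to\varphi_k(x_i)^{\pm1}$ gives a program of size $O(N+m\log N)$ representing $\alpha_k$ in the basis of $F_k$.
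\end{theorem}

\begin{proof}
Start with $G=\mathrm{id}$, and replace $G$ by $G\circ h_u$ for $u=u_{m'},\ldots,u_1$. We maintain the elements $G(x_i)$ and $G(\eta_k)\eta_k^{-1}$. By Lemma~\ref{L:local}, one step consists of a bounded number of operations of three kinds:
\begin{itemize}
\item read or replace the elements of one cell;
\item read the image under $G$ of the boundary word of a run;
\item apply a \emph{multiplier} $G(c)$ to a run, that is, conjugate its elements $G(x_i)$ by $G(c)$ and multiply its elements $G(\eta_k)\eta_k^{-1}$ on the left by $G(c)$.
\end{itemize}
In each step, all readings are done before any change is made.

We use a segment tree with postponed updates. The cells are the leaves of a balanced binary tree, and each vertex stores a multiplier. The true elements of a cell result from those stored at its leaf by applying the multipliers on the way to the root. Each vertex also stores the boundary word of the run below it, with the multipliers at that vertex and below applied. Every stored element is a non-terminal, kept together with one for its inverse, so a group operation costs $O(1)$ new rules.

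To operate on a run, hand the multipliers down to the children along the two paths from the root to its ends. The run is then a union of $O(\log N)$ subtrees with no multiplier above them. Read or modify the roots of these subtrees, and recompute the boundary words up the two paths. This costs $O(\log N)$.

The initialization, a final descent of all multipliers, and the rules for $H(\omega)$ and the $Y_k$ cost $O(N)$ together. Lemmas~\ref{L:frame} and~\ref{L:read} finish the proof.
\end{proof}

\section{Reduced paths on a surface}\label{S:paths}

In this section $\Sigma$ is a compact connected surface with nonempty boundary, other than a disc, and $V\subset\partial\Sigma$ is a finite set meeting every boundary component. Let $\Gamma$ be a spine of $\Sigma$ with $\Gamma\cap\partial\Sigma=V$, whose vertices have valence one at $V$ and valence three elsewhere. It lifts to a tree $\mathcal T$ in the universal cover. We call the vertices of $\mathcal T$ \emph{leaves} and \emph{nodes} accordingly. We write $[u,v]$ for the oriented path from $u$ to $v$ in $\mathcal T$. Its \emph{word} is its projection to $\Gamma$, which is a reduced word in oriented edges. Two nontrivial paths have the same word exactly when they are translates under the deck group.

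Fix a leaf $o$, and lifts $f_1,\ldots,f_m$ of homeomorphisms of $(\Sigma,V)$, with $m\ge1$. Each $f_i$ is given by $f_i(o)$ and by its effect on generators of the fundamental groupoid based at $V$. Let $K\ge2$ be such that $\Gamma$ has at most $K$ edges, and each $f_i$ moves $o$ by at most $K$ and multiplies distances between leaves by at most $K$. The notation $\lesssim$ hides a factor polynomial in $K$. Our goal is a program of size $\lesssim m$ for the word of $[o,f_1\cdots f_m(o)]$.

The $f_i$ normalize the orientation-preserving subgroup of the deck group. Passing to the orientation cover, whose edges project to those of $\Gamma$, we may therefore assume that $\Sigma$ is orientable.

\subsection{Triangulations and rays}

We consider triangulations of $\Sigma$ with vertex set $V$, lifted to the universal cover. The boundary segments between marked points count as edges. The leaves are cyclically ordered, the edges of a triangulation do not cross, and its dual graph is a tree. The three branches of $\mathcal T$ at a node divide the leaves into three intervals.

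A \emph{chord} is the path in $\mathcal T$ joining the ends of an edge of the triangulation. A path is \emph{legal} if it lies in a chord. The \emph{centre} of a triangle is the median in $\mathcal T$ of its three vertices. The paths from the centre to these vertices are \emph{rays}; any two of the three form a chord.

\begin{lemma}\label{L:rays}
Let $v$ be a node.
\begin{itemize}
\item[(a)] It is the centre of exactly one triangle $\Delta(v)$.
\item[(b)] If two chords pass through $v$ by different pairs of edges, then $\Delta(v)$ lies between them.
\item[(c)] If both backward extensions of a nontrivial path $[v,w]$ by one edge are legal, then $[v,w]$ is a prefix of a ray.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I_1,I_2,I_3$ be the intervals at $v$. A triangle with centre $v$ has vertices $a_i\in I_i$. Any other triangle, and any edge, lies on or beyond one of its sides $a_ia_j$, and so has all its vertices in $I_i\cup I_j$. This gives uniqueness in (a). The deck group acts freely on triangles and on nodes, with $|V|-2\chi(\Sigma)$ orbits in both cases. Existence follows, and so does (b).

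For (c), let $w$ lie in the third branch. There are chords from $I_1$ and from $I_2$ containing $[v,w]$. Their ends in $I_3$ lie weakly on opposite sides of $a_3$. The leaves beyond $w$ form a subinterval of $I_3$ which contains both ends, and hence contains $a_3$.
\end{proof}

So exactly one ray begins with each oriented edge leaving a node. Let $\nu=O(K)$ be the number of orbits of such edges. We call these orbits \emph{types}. Rays of the same type have the same word.

The two sides of an interior edge belong to distinct triangles of $\Sigma$, because $\Sigma$ is orientable and has no interior vertices. So every interior edge can be flipped. Label a lift of its quadrilateral $a,b,c,d$ in cyclic order, so that the subtree spanned by these leaves has $a,b$ attached at a node $u$ and $c,d$ attached at another node $v$. For either diagonal, the two triangles have centres $u$ and $v$. We call $[u,v]$ the \emph{bridge} of the edge, or of the flip.

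\begin{lemma}\label{L:flip}
Consider a flip.
\begin{itemize}
\item[(a)] If a ray changes, its old and new versions begin with the same translate of the bridge, in one of its two orientations. Each version then continues with a ray which does not change.
\item[(b)] A path which becomes legal contains exactly one translate of a certain path, namely the bridge extended by one edge at each end.
\end{itemize}
\end{lemma}

\begin{proof}
Say that $ac$ is replaced by $bd$. Up to translation, the only changes are $[u,c]\to[u,d]$ and $[v,a]\to[v,b]$. The rays $[u,a],[u,b],[v,c],[v,d]$ remain. This proves (a).

After translation, a newly legal path lies in $[b,d]$ but in neither $[a,d]$ nor $[b,c]$. So it contains $[u,v]$ extended towards $b$ and towards $d$. The four branches at the ends of the bridge give four intervals of leaves. An edge outside the interior of the quadrilateral cannot join two opposite intervals, so $[b,d]$ is the only chord containing this extension. Distinct translates of $[b,d]$ are distinct chords, so no chord contains two translates of the extension.
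\end{proof}

\begin{lemma}\label{L:walk}
There is a sequence of triangulations and of nodes $z_t$, indexed by times $0\le t\le T$ with $T\lesssim m$, such that:
\begin{itemize}
\item the chords at time $0$ have length $O(K)$;
\item $z_0$ and $z_T$ are within $O(K)$ of $o$ and $f_1\cdots f_m(o)$, respectively;
\item step $t$, from time $t-1$ to time $t$, either performs a flip and keeps the node, or keeps the triangulation and moves the node to the centre of an adjacent triangle.
\end{itemize}
The list of steps can be computed in polynomial time.
\end{lemma}

\begin{proof}
Take the arcs dual to the edges of $\Gamma$, and slide their ends along the oriented boundary to $V$. This gives a triangulation $\Theta$ with chords of length $O(K)$. Let $\beta$ be a boundary edge at $o$.

Edges which cross have chords which meet, and two paths of lengths $l,l'$ meet in at most $(l+1)(l'+1)$ relative positions. Hence the intersection number of $\Theta$ and $f_i\Theta$ in $\Sigma$ is $\lesssim1$. Given two distinct triangulations, some flip of the first lowers their intersection number~\cite[Section 2.2]{DP}. So we find $\lesssim1$ flips leading from $\Theta$ to $f_i\Theta$. Also, only $\lesssim1$ edges of $\Theta$ separate $\beta$ from $f_i\beta$, since their chords meet the subtree spanned by the ends of these two edges.

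Put $g_i=f_1\cdots f_i$. Suppose that we have reached $g_{i-1}\Theta$, and the centre of its triangle on $g_{i-1}\beta$. Move to the centre of the triangle on $g_i\beta$. Then perform the flips above, transported by $g_{i-1}$. After each flip, at most one move brings us back to the centre of the triangle on $g_i\beta$. The chords of boundary edges never change, which gives the assertion on $z_0$ and $z_T$.
\end{proof}

We fix this sequence. If step $t$ is a flip, $\mu_t$ denotes the length of its bridge.

\subsection{Links and markers}

A nontrivial path between nodes is a \emph{link} at time $t$ if both it and its reverse are prefixes of rays at that time. Links are analogous to bispecial factors~\cite{Cassaigne} and to the edges of veering triangulations~\cite{Agol,Gueritaud}. We will not store them all. Instead we will factor them over a set of $\lesssim m$ words.

Let $W$ be a path ending at $w$. We identify its vertices with their integer positions. A node $v\ne w$ of $W$ is a \emph{marker} of $W$ at time $t$ if $[v,w]$ is a prefix of a ray. The type of the marker is the type of this ray. Note that
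\begin{equation}\label{E:period}
\text{if $v<v'$ are markers of the same type, then $[v,w]$ has period $v'-v$.}
\end{equation}

\begin{lemma}\label{L:consecutive}
Consecutive markers bound a link. A link of length at least two is a product of two links.
\end{lemma}

\begin{proof}
Let $v<v'$ be consecutive markers. If the backward ray from $v'$ left $W$ at a node strictly between them, that node would be a marker by Lemma~\ref{L:rays}(c). So $[v,v']$ is a link. If $W$ is a link of length at least two, its first vertex and its penultimate vertex are markers. Cutting $W$ at its second marker gives two links.
\end{proof}

The next lemma says that short bridges cannot affect a marker which is followed by a long gap. Its proof adapts the bound of Chung, Diaconis and Graham for the East model~\cite{CDG}.

\begin{lemma}\label{L:east}
Suppose that an interval $[v,v+\gamma)$ of $W$ contains at most $\kappa$ markers at every time, and that $v$ is its only marker at time $t$. Let $0<\delta\le2^{-\kappa}\gamma$ and $j\le t$. If every flip between times $j$ and $t$ has a bridge of length at most $\delta$ or at least $|W|$, then $v$ is a marker at time $j$.
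\end{lemma}

\begin{proof}
Consider a game with tokens on the positive real line, which starts with no tokens. A token at $x$ may be inserted or removed if $x\le\delta$, or if there is a token in $[x-\delta,x)$. We claim that if at most $k$ tokens are ever present at once, none lies beyond $(2^k-1)\delta$.

This is clear for $k=0$. For $k>0$, let $x$ be the least token at some moment, and play backwards until $x$ is removed. Meanwhile the tokens below $x$ play a game with at most $k-1$ tokens, starting with none. By induction $x\le2^{k-1}\delta$. Therefore at most $k-1$ tokens ever lie beyond $2^{k-1}\delta$ at once. After subtracting $2^{k-1}\delta$, these also play the game. A second use of the induction hypothesis proves the claim.

By Lemma~\ref{L:flip}(a), a flip with bridge length $\mu$ can create or destroy a marker $y$ only if $y+\mu$ is a marker both before and after the flip. In particular this requires $\mu<|W|$. Run time backwards from $t$, and place a token at $v+\gamma-y$ for each marker $y\in(v,v+\gamma)$. At each flip, do the removals before the insertions. As long as $v$ is a marker, this is a game with at most $\kappa-1$ tokens. Destroying $v$ would thus require $\gamma\le\delta+(2^{\kappa-1}-1)\delta$, which is false.
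\end{proof}

\subsection{Periodic words}

Periodic paths may have many markers, so we treat them separately. An \emph{axis} is an oriented line $A\subset\mathcal T$ whose word is periodic. Let $\ell$ be its least period. Let $\lambda_t(A)\ell$ be the greatest length of a legal subpath of $A$ at time $t$, and put $\lambda(A)=\max_t\lambda_t(A)$. A node of $A$ is \emph{special} if, at some time, a ray from it follows $A$ forwards for at least $5\ell$ edges.

\begin{lemma}\label{L:axes}
The following hold.
\begin{itemize}
\item[(a)] The sum of $\lambda(A)$ over the orbits of axes with $\lambda(A)\ge5$ is $\lesssim m$.
\item[(b)] The special nodes of an axis lie in at most $2\nu$ classes modulo $\ell$.
\item[(c)] If $v$ is special, then $[v,v+\ell]$ is a product of at most $\nu$ links.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $\lambda_t(A)>\max(4,\lambda_{t-1}(A))$. A longest legal subpath $P$ of $A$ at time $t$ is newly legal. By Lemma~\ref{L:flip}(b), it contains a translate of the extended bridge, but not the shifts of this translate by $\pm\ell$. Hence $|P|\le\mu_t+2\ell$. The bridge was legal before the flip, so $\lambda_t(A)\le\lambda_{t-1}(A)+2$. Also $\mu_t\ge2\ell$. By Fine and Wilf, $\ell$ is the least period of the bridge, so the bridge determines $A$ up to translation and reversal.

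Thus the increases of all the numbers $\max(0,\lambda_t(A)-4)$ add up to at most $4$ per step. At time $0$ their sum is $\lesssim1$, as the chords then have $\lesssim1$ subwords. Since $\lambda\le5(\lambda-4)$ for $\lambda\ge5$, (a) follows.

(b) There are $2\nu$ orbits of oriented paths of two edges. Suppose that $v,v'$ are special and not congruent modulo $\ell$, and that the two-edge subpaths of $A$ centred at them are translates. Translating $v'$ to $v$ gives an axis $A'$ which passes through $v$ by the same two edges as $A$, and for which $v$ is also special. Distinct rotations of a primitive word are distinct, so $A$ and $A'$ part less than $\ell$ edges after $v$.

Say that the third edge at $v$ lies on the left. By symmetry, we may assume that $A$ is the axis which turns right where they part. Take a time when the ray from $v$ follows $A$ for $5\ell$ edges. Together with the ray along the third edge, it forms a chord which enters the common segment at $v$ from the left and leaves it to the right. The subpath of $A'$ from one edge before $v$ to one edge after the parting has length at most $\ell+1$. So its word occurs in the ray, and it is legal. A chord containing it enters the same segment from the right and leaves it to the left. The two corresponding edges of the triangulation cross, a contradiction.

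(c) At a time witnessing that $v$ is special, both $v$ and $v+\ell$ are markers of $[v,v+3\ell]$. By~\eqref{E:period} and Fine and Wilf, the markers in $[v,v+\ell)$ have distinct types. Apply Lemma~\ref{L:consecutive}.
\end{proof}

\subsection{Basic words}

Put $\kappa=5\nu$ and $C=4\kappa2^\kappa$. When no time is specified, ``link'' means a link at some time. All products below are concatenations without cancellation.

\begin{definition}
The {\bf basic words} are the following nonempty words and their reverses.
\begin{itemize}
\item[(B0)] The prefixes of rays at time $0$.
\item[(B1)] For each flip $j$, the links $X$ at time $j$ with $\mu_j/3\le|X|\le C\mu_j$ which have no period at most $|X|/20$.
\item[(B2)] For each flip $j$, the products $X$ of at most $\kappa$ links which satisfy $|X|\le C\mu_j$ and the following condition. There is a word $Y$ such that $XY$ and $Y$ are prefixes of rays at time $j$, and $xY$ has no period at most $\max(|X|,\mu_j)/20$, where $x$ is the last letter of $X$.
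\item[(B3)] For each special node $v$ of an axis of least period $\ell$, the powers $[v,v+i\ell]$ which are legal at some time.
\item[(B4)] For each axis of least period $\ell$, the links of length less than $\ell$ along it which go from a special node to a special node of the reversed axis.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:count}
There are $\lesssim m$ basic words.
\end{lemma}

\begin{proof}
There are $\lesssim1$ words in (B0), and $\lesssim m$ in (B3) and (B4) by Lemma~\ref{L:axes}. Now fix a flip $j$.

In (B1), fix the types of the rays at the two ends. Of two such links $X,X'$ with $|X|<|X'|$, the first is both a prefix and a suffix of the second. So $|X'|-|X|$ is a period of $X'$, and it exceeds $|X'|/20$. There are thus $O(\log C)$ possible lengths.

In (B2), fix the letter $x$, and the words $R,R'$ of the rays which begin with $XY$ and $Y$. Then $X$ is determined by its length. Take two solutions $(X,Y)$ and $(X',Y')$ with $\theta=|X'|-|X|>0$. The words $xY$ and $xY'$ are prefixes of $xR'$, and they occur in $R$ at positions $\theta$ apart. The one whose occurrence ends first therefore has period $\theta$. Hence $\theta>\max(|X|,\mu_j)/20$, and again there are $O(\log C)$ possible lengths.

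Since $\log C=O(\nu)$, each flip contributes $\lesssim1$ words.
\end{proof}

\begin{proposition}\label{P:links}
Every link is a product of $O(\nu)$ basic words.
\end{proposition}

\begin{proof}
Let $J=[0,L]$ be a link at time $t$. Single edges are basic, so assume $L\ge100$. Put $a=\lceil L/4\rceil$ and $Z=[a,L-a]$. Then $|Z|\ge0.48L$. We distinguish two cases, and in each we define positions $b<w'\le w$.

\smallskip
\emph{Case A: $Z$ has no period at most $L/20$.} Put $b=a$ and $w=w'=L$.

\smallskip
\emph{Case B: the least period $\ell$ of $Z$ is at most $L/20$.} Let $[q,q']$ be the maximal subpath of $J$ which contains $Z$ and has period $\ell$. Its length is at least $9\ell$. Put $b=q$, $w=q'-\ell$ and $w'=q'-2\ell$. If $q>0$, the letters preceding $q$ and $q+\ell$ differ. The paths $[q,y-\ell]$ and $[q+\ell,y]$ have the same word for $q+\ell<y\le q'$. So for $q>0$ and such $y$, Lemma~\ref{L:rays}(c) gives, at any time:
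\begin{equation}\label{E:fork}
\text{if $[q-1,y]$ is legal, then $[q,y-\ell]$ is a prefix of a ray.}
\end{equation}

\smallskip
\emph{The beginning of $J$.} Assume $b>0$; otherwise this step is not needed. In both cases,
\begin{equation}\label{E:aperiodic}
[b-1,w']\text{ has no period at most }L/20 .
\end{equation}
In Case A this path contains $Z$. In Case B, a period $\theta\le L/20$ would make the letters preceding $q$, $q+\theta$, $q+\theta+\ell$ and $q+\ell$ all equal.

We use the markers of $W=[0,w]$. By~\eqref{E:period} and~\eqref{E:aperiodic}, markers of the same type in $[0,b)$ are more than $L/20$ apart. So $[0,b)$ contains at most $\kappa$ markers \emph{at every time}. At time $t$ the node $0$ is a marker, and in Case B so is $q$, by~\eqref{E:fork}.

Call a marker $v$ at time $t$ an \emph{anchor} if $[v,v+v/\kappa)$ lies in $[0,b)$ and contains no other marker. In Case B, we also call $q$ an anchor. We claim that $[0,v]$ is a product of at most $\kappa$ basic words for every anchor $v$.

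Let $v>0$. There are at most $\kappa$ markers in $[0,v)$, and $0$ is one of them. So for some marker $u$, the interval $[u,u+v/\kappa)$ lies in $[0,v)$ and contains no other marker. Then $u$ is an anchor. By induction on the number of earlier markers, it suffices to prove that $X=[u,v]$ is basic.

Let $\delta=v/(\kappa2^\kappa)$. Let $j\le t$ be the last flip with $\delta<\mu_j<L$, or let $j=0$ if there is none. By Lemma~\ref{L:east}, $u$ is a marker at time $j$. The path $Y=[v,w']$ is also a prefix of a ray at time $j$. This follows from~\eqref{E:fork} with $y=w$ if $v=q$ in Case B, and from Lemma~\ref{L:east} otherwise. If $j=0$, then $X$ is in (B0). If $j>0$, then $|X|\le v\le C\mu_j$ and $\max(|X|,\mu_j)\le L$. Moreover $X$ is a product of at most $\kappa$ links by Lemma~\ref{L:consecutive}. So $X$ is in (B2), by~\eqref{E:aperiodic}. This proves the claim.

The same argument applies to the reverse of $J$. It remains to treat the middle.

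\smallskip
\emph{The middle in Case A.} Choose a marker $u$ such that $[u,u+a/\kappa)$ lies in $[0,a)$ and contains no other marker. Choose $u'$ in the same way for the reverse of $J$. Both are anchors. Let $\delta=L/C$ and define $j$ as before. Lemma~\ref{L:east}, applied in both directions, shows that $[u,u']$ is a link at time $j$. If $j=0$, it is in (B0). Otherwise $L/C<\mu_j<L$, and $[u,u']$ is in (B1) because it contains $Z$.

\smallskip
\emph{The middle in Case B.} The path $[q,q']$ extends to an axis of least period $\ell$. At time $t$ the ray from $q$ follows it for at least $8\ell$ edges, by~\eqref{E:fork} if $q>0$, and because $J$ is a link if $q=0$. The same holds backwards from $q'$. So $[q,q']$ is a word of (B3), followed by a remainder which is empty or in (B4).
\end{proof}

\begin{corollary}\label{C:basic}
There is a set of production rules of size $\lesssim m$ with a symbol for every basic word.
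\end{corollary}

\begin{proof}
Let $X$ be basic, of length at least two. Up to reversal, it belongs to one of the five families. In (B0) we split off its last edge, and if it is a proper power in (B3) we split off one period. Both parts are then basic. In all other cases, $X$ is a product of $O(\nu)$ strictly shorter links, by Lemmas~\ref{L:consecutive} and~\ref{L:axes}(c). By Proposition~\ref{P:links}, it is then a product of $O(\nu^2)$ strictly shorter basic words. Take these factorizations as rules, and use Lemma~\ref{L:count}.
\end{proof}

\subsection{Erasing the backtracks}

The reduced path $[z_0,z_T]$ consists of pieces of the bridges along which $z_t$ moved. We now factor such pieces.

Fix a time and a chord $c$. For a node $v$ on $c$, let $d(v)\ge1$ be the number of triangles met on the way from the edge of $c$ to $\Delta(v)$, including $\Delta(v)$. The chords which pass through $v$ by the same two edges as $c$ are those joining two given intervals of leaves. They are nested, and the first is a side of $\Delta(v)$. Any edge lying between two of them joins the same two intervals. So consecutive ones bound a common triangle, and $d(v)$ is the position of $c$ in this list.

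\begin{lemma}\label{L:piece}
If $u,v$ are nodes on $c$ with $d(u),d(v)\le D$, then $[u,v]$ is a product of $O(\nu\log(2D))$ words, each of which is a link, a word of (B3), or the reverse of a word of (B3).
\end{lemma}

\begin{proof}
Cut the path where $d$ is least, and treat the second part in reverse. So we may assume that $d$ is least at $v$. A \emph{record} is a node $y\in[u,v]$ at which $d$ attains its minimum over $[u,y]$.

If a ray from a node $y$ starts along $c$ and leaves it at $y'$, then $d(y')<d(y)$. Indeed, by Lemma~\ref{L:rays}(b), $\Delta(y')$ is one of the $d(y)-1$ triangles between $c$ and $\Delta(y)$. It follows that the backward ray from a record reaches $u$, and that the forward ray reaches the next record. So consecutive records bound a link.

Group the records by the conditions $2^i\le d<2^{i+1}$. It suffices to factor, into $O(\nu)$ words, the path $\Pi$ from the first to the last record of one group. Note that $d\ge2^i$ on all of $\Pi$. Call two records \emph{similar} if the oriented two-edge subpaths of $c$ centred at them are translates. There are at most $2\nu$ similarity classes. So we may assume that the group contains similar records $y<y'$, and we choose them with $\theta=y'-y$ least.

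Let $g$ be the deck transformation taking $y'$ to $y$. The chords $c$ and $gc$ have positions $d(y)$ and $d(y')$ in the list at $y$. So fewer than $2^i$ triangles lie between them. By Lemma~\ref{L:rays}(b), they cannot part at any node of $\Pi$. Hence $gc$ contains $\Pi$, and $\Pi$ has period $\theta$.

By the choice of $\theta$, only $O(\nu)$ records of the group lie within $5\theta$ of the start of $\Pi$. Any later record is special on the axis which extends the reverse of $\Pi$ with its least period $\ell\le\theta$. Two similar later records have backward rays with the same word, so they are congruent modulo $\ell$. The path between them is thus the reverse of a word of (B3). Starting from the first of the later records, alternately jump to the last similar record of the group and step to the next record. At most $2\nu$ rounds reach the end of $\Pi$.
\end{proof}

\begin{theorem}\label{T:paths}
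The word of $[o,f_1\cdots f_m(o)]$ has a program of size $K^{O(1)}m$, which can be computed in time polynomial in $K$ and $m$.
\end{theorem}

\begin{proof}
This path is obtained from $[z_0,z_T]$ by removing and adding $O(K)$ edges at the ends. So it suffices to treat $[z_0,z_T]$.

Label each edge of $[z_0,z_T]$ by the last step which crosses it. The labels do not decrease along the path. They divide it into pieces with labels $t_1<\cdots<t_e$, and the $i$th piece lies in the bridge $[z_{t_i-1},z_{t_i}]$. Put $t_0=0$ and $t_{e+1}=T+1$.

Measure the distance between triangles in the dual tree. A flip changes the distance between the triangles with two given centres from $k$ to at most $2k+1$. Indeed, the separating edges other than the flipped diagonals stay the same, and no two such diagonals are consecutive. By induction on $|t-t'|$, at time $t$ we have
\begin{equation}\label{E:distance}
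\operatorname{dist}\bigl(\Delta(z_t),\Delta(z_{t'})\bigr)<2^{|t-t'|}.
\end{equation}

Let $v$ be the node between pieces $i$ and $i+1$. Then $z_{t_i-1}$ lies in the branch behind $v$, and $z_{t_{i+1}}$ lies in the branch ahead. The node $z_{t_{i+1}-1}$ either equals $v$ or lies in the third branch. In the latter case, the triangles of these three nodes have vertices in all three intervals at $v$. So they do not all lie beyond the same side of $\Delta(v)$. In either case, at every time, $\Delta(v)$ lies on a dual geodesic between two of these three triangles.

Balls in a tree are convex. So~\eqref{E:distance} shows that, at time $t_i$, the triangles of both ends of piece $i$ are within $2^{O(t_{i+1}-t_{i-1})}$ of $\Delta(z_{t_i})$. For the ends $z_0$ and $z_T$ this is~\eqref{E:distance} itself. Apply Lemma~\ref{L:piece} to the chord of the edge crossed at step $t_i$. It divides piece $i$ into $O(\nu(t_{i+1}-t_{i-1}))$ factors, and these numbers add up to $O(\nu(T+1))$. By Proposition~\ref{P:links}, the whole path is a product of $\lesssim m$ basic words. Corollary~\ref{C:basic} now gives the bound on the size.

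We finally check, using Theorem~\ref{T:tools}, that the construction takes polynomial time. The chord of a new diagonal is the reduced product of the chords of two sides. So all chords, at all times, are represented by one unreduced program of polynomial size. From it we obtain the reduced chords. Longest common prefixes and free reduction then give the rays, the paths $[z_0,z_t]$ and the pieces.

By Lemma~\ref{L:axes}(a), the length of a legal word is $\lesssim m$ times its least period. So a word of length $2^i$ has $\lesssim m$ occurrences in a legal word of length at most $2^{i+1}$. To list the markers of a legal path, we search, for each $i$ and each type of ray, for the prefix of length $2^i$ of the ray in the last $2^{i+1}$ letters of the path, and test each occurrence. In particular there are polynomially many markers. The period in Case B of Proposition~\ref{P:links} is found from the second occurrence of the first half of $Z$ in $Z$, and $q,q'$ are found by longest common prefixes. So the factorization in that proposition is computable.

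The interior cuts in Lemma~\ref{L:piece} are markers of the piece or of its reverse. For each pair of candidate cuts, we test whether the word between them is a link at that time. We also test, in both directions, whether the fifth power of its primitive root is a prefix of a ray at that time. A shortest path search then finds a factorization at least as short as the one in the lemma.

Lastly, we expand the basic words so obtained as in Corollary~\ref{C:basic}, using equality tests to expand each word only once. By Lemma~\ref{L:count}, there are $\lesssim m$ expansions.
\end{proof}

\section{Reduced braid combing}\label{S:reduced}

\begin{theorem}\label{T:reduced}
Let $S$ be a compact connected surface, and let $\alpha\in P_n(S)$ be a word of length $m\ge1$ in the generators. For every $k>r$, the freely reduced word of $\alpha_k$ in the basis of $F_k$ has a program of size $N^{O(1)}m$. These programs can be computed in time polynomial in $N$ and $m$.
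\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{S:fast}. Let $\Sigma$ be $S$ minus the interiors of the cells of $p_1,\ldots,p_{k-1}$. If $\Sigma$ is a disc, then $\alpha_k=1$. Otherwise, let $V$ consist of $b_1,\ldots,b_{k-1}$ and one point on each component of $\partial S$, including $*$ if $S$ has boundary. Every $h_u$ preserves $\Sigma$, and fixes $V$ and $p_k$.

The basis loops of $F_k$ form an embedded rose at $p_k$, which is a spine of $\Sigma$. Join its vertex to the points of $V$ by arcs across the complementary collars, one of these arcs being $\varepsilon_k$. Expanding the vertex into a small trivalent tree gives a graph $\Gamma$ as in Section~\ref{S:paths}. The edges other than the petals form a maximal tree. Erasing them from a reduced closed path gives a reduced word in the basis of $F_k$.

Lift $\varepsilon_k$ to a path from a leaf $o$ to a point $\tilde p$, and let $f_u$ be the lift of $h_u$ which fixes $\tilde p$. Lemma~\ref{L:local} applies equally to the standard arcs ending on the holes. Together with the description of $\varphi_k$, it gives the $f_u$ explicitly, and shows that we may take $K=N^{O(1)}$.

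The composite $f=f_{u_{m'}}\cdots f_{u_1}$ lifts $H$ and fixes $\tilde p$. So $[f(o),o]$ projects to a loop homotopic to $H(\varepsilon_k)\varepsilon_k^{-1}$, which is $\varepsilon_k\alpha_k\varepsilon_k^{-1}$ by Lemma~\ref{L:read}. As $m'=O(m)$, it remains to apply Theorem~\ref{T:paths}, reverse the resulting program, and erase the edges of the maximal tree.
\end{proof}

\begin{proposition}\label{P:lower}
For every $S$, every $m$, and $r+4\le k\le n$, there is a word of length $4m+1$ such that any program representing its factor $\alpha_k$ in the basis of $F_k$, reduced or not, has size $\Omega(m)$.
\end{proposition}

\begin{proof}
By~\cite[Lemma 3.6]{GMS}, the braid $(A_{1,2}^{-1}A_{2,3})^{-m}A_{3,4}(A_{1,2}^{-1}A_{2,3})^m$ of the disc is a reduced word of length $2^{\Omega(m)}$ in $A_{1,4},A_{2,4},A_{3,4}$. A neighbourhood of the tails and cells of $p_{r+1},p_{r+2},p_{r+3},p_k$ is a disc in $S$. The induced homomorphism $P_4\to P_n(S)$ takes generators to generators, and takes $A_{1,4},A_{2,4},A_{3,4}$ to distinct basis elements of $F_k$. So the image of the braid is its own factor $\alpha_k$, and every word for it in this basis has length $2^{\Omega(m)}$. A program of size $\sigma$ evaluates to a word of length at most $2^\sigma$.
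\end{proof}

\begin{corollary}
Fix a compact connected surface $S$ and $n\ge r+4$. Among the braids of length at most $m$ in $P_n(S)$, the worst-case size of the smallest programs for the reduced combed normal form is $\Theta(m)$.
\end{corollary}

\end{document}
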